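\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\def\calL{\mathcal{L}}
\def\calB{\mathcal{B}}
\def\calO{\mathcal{O}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\e{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\M}{M}
\newcommand{\unr}{\mathrm{unr}}

\begin{document}
\title{Slopes of $\mathcal{L}$-Invariants by Counting Zeros}
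\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\geq 11$ be a prime and let $\bar r$ be an irreducible modular mod $p$ Galois representation that is locally reducible and very generic. Jiawei An showed that the ghost series gives the slopes of the $\calL$-invariants of the $p$-newforms of weight $k$ lifting $\bar r$, up to $O(\log_pk)$ exceptions, and deduced that these slopes are integral and equidistributed. We give a short proof of these three results, with the same explicit bounds. The passage from the ghost theorem to $\calL$-invariants is reduced to counting the zeros on the unit circle of one Taylor coefficient of the characteristic series of $U_p$. The count treats each sign of $a_p$ separately, so it also proves the signed form of the Bergdall--Pollack distribution conjecture for $\bar r$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

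\section{Introduction}

Fix a prime $p$ and a positive integer $N$ prime to $p$. The purpose of this paper is to give a short proof of An's theorems \cite{An} on the $p$-adic valuations of $\calL$-invariants in level $\Gamma_0(Np)$ (Theorems \ref{thm:slopes}, \ref{thm:equi} and \ref{thm:int}).

The $p$-new subspace of $S_k(\Gamma_0(Np))$ has a basis consisting of the forms $f=f_0(q^e)$, where $f_0$ is a normalized newform of level $N'p$ and $eN'\mid N$. We call its members the \emph{$p$-newforms} of weight $k$. Each has a $U_p$-eigenvalue $a_p(f)=\e_fp^{(k-2)/2}$, with \emph{sign} $\e_f=\pm1$, and an $\calL$-invariant $\calL_f=\calL_{f_0}\in\bar\QQ_p$, with \emph{slope} $v_p(\calL_f)$.

\subsection{The equidistribution conjecture}
Gouv\^ea \cite{Gou} observed that the numbers $\frac{p+1}{k}v_p(a_p(f))$, for eigenforms $f$ of level prime to $p$, appear to fill out $[0,1]$ uniformly. Bergdall and Pollack found a counterpart for $\calL$-invariants. For a mod $p$ Galois representation $\bar r$, let $\calB_k$ be the set of $p$-newforms of weight $k$ with residual representation $\bar r$, and let $\calB_k^\e$ consist of those of sign $\e$. Consider the multiset
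\[
Y_k^{\e}:=\left\{\frac{2(p+1)}{(p-1)k}\cdot v_p(\calL_f^{-1}) : f\in\calB_k^\e\right\}.
\]

\begin{conjecture}[{\cite[Conjecture 1.3]{BP}}]\label{conj}
If $\bar r$ is modular of level $\Gamma_0(N)$ and $\e\in\{\pm1\}$, then $\bigcup_{k\leq K}Y_k^\e$ becomes equidistributed on $[0,1]$ as $K\to\infty$.
\end{conjecture}

An \cite{An} proved this with the two signs taken together, under the assumptions that we now recall.

\subsection{Local assumptions and main results}
From now on $p\geq11$, and $\bar r:\Gal(\bar\QQ/\QQ)\to\GL_2(\FF)$ is irreducible and modular of level $\Gamma_0(Np)$. We assume throughout that $\bar r$ is \emph{locally reducible and very generic}, that is,
\[
\bar r|_{\Gal(\bar\QQ_p/\QQ_p)}\simeq
\begin{pmatrix}\unr(\bar\alpha)\omega_1^{a+b+1}&*\\0&\unr(\bar\beta)\omega_1^b\end{pmatrix},
\qquad 2\leq a\leq p-5,\quad 0\leq b\leq p-2.
\]
Then $\calB_k$ is empty unless $k\equiv a+2b+2\pmod{p-1}$. It is also empty for $k=2$, where the inertial characters would have to be $\omega_1$ and $1$. So $k$ will always be an integer greater than $2$ in this congruence class. Put $k_\bullet=\lfloor\frac{k-2}{p-1}\rfloor$ and, with the convention $\lfloor\log_p0\rfloor=0$,
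\[
C(k,a):=\frac{2(p+3-\min\{a+2,p-1-a\})+4\lfloor\log_pk_\bullet\rfloor}{p-1}.
\]
Let $m(\bar r)$ be the positive integer for which $\dim S_k(\Gamma_0(Np))_{\bar r}=\frac{2k}{p-1}m(\bar r)+O(1)$.

The ghost series attaches to $k$ an explicit list $s_1\leq\dots\leq s_D$ of \emph{$k$-derivative slopes} and an integer $\M(k)\leq\lfloor\log_pk_\bullet\rfloor+2$; see Definition \ref{def:Delta}. Let $S(k)$ be the multiset obtained by repeating the list $m(\bar r)$ times.

\begin{theorem}[Slopes of $\calL$-invariants]\label{thm:slopes}
For each sign $\e$, every number greater than $\M(k)$ has the same multiplicity in $\{1-v_p(\calL_f):f\in\calB_k^\e\}$ as in $S(k)$. The number of remaining forms in $\calB_k$, namely those with $v_p(\calL_f)\geq1-\M(k)$, is at most $m(\bar r)C(k,a)$.
\end{theorem}

\begin{theorem}[Equidistribution]\label{thm:equi}
As $k\to\infty$, the uniform probability measures on $Y_k^+$, on $Y_k^-$, and on their union converge weakly to Lebesgue measure on $[0,1]$. In particular, Conjecture \ref{conj} holds for $\bar r$.
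\end{theorem}

\begin{theorem}[Integrality]\label{thm:int}
All but at most $m(\bar r)C(k,a)$ forms $f\in\calB_k$ satisfy $v_p(\calL_f)\in\ZZ\cup(\frac k2+\ZZ)$.
\end{theorem}

\begin{remark}
With the signs merged, these are the main results of \cite{An}, including the constants. (Only even weights occur in level $\Gamma_0(Np)$, but the argument does not use this.) As far as we know, the separation of signs is new. Bergdall and Pollack note in the introduction to \cite{BP} that An's theorem leaves it out. Conti and Gr\"af \cite{CG} conjecture that newforms with large $\calL$-invariant come in deeply congruent pairs of equal slope and opposite sign. Theorem \ref{thm:slopes} gives the matching of slopes and signs for our $\bar r$, but not the deep congruences.
\end{remark}

\subsection{Main input: the ghost theorem}
As in \cite{An}, we rely on the ghost conjecture of Bergdall--Pollack \cite{BP1,BP2}, proved for our $\bar r$ by Liu--Truong--Xiao--Zhao \cite{LTXZ2}, and on Coleman's theory together with the Greenberg--Stevens formula. These are recalled in \S\ref{sec:recall}.

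The proof in \cite{An} also quotes from \cite{LTXZ1} the near-Steinberg criterion for vertices of the ghost polygon, ghost duality, and the estimates and integrality of the $s_i$. We do not need the first of these. The others are proved directly in \S\ref{sec:ghost}, starting from one product formula.

\subsection{Overview of the proof}
Expand the characteristic series of $U_p$ around the weight $w_k$:
\[
F(z,T)=C_{\bar r}\bigl(w_k+z,\,p^{-(k-2)/2}T\bigr)=\sum_{j\geq0}F_j(T)z^j.
\]
Let $d_\e=\#\calB_k^\e$. The curve $F=0$ has $d_\e$ branches through the point $(0,\e)$, and their tangents give the $\calL$-invariants. Thus $F_j$ vanishes to order at least $d_\e-j$ at $T=\e$, and its Taylor coefficient of that order is, up to normalization, the $j$-th elementary symmetric function of the $\calL$-invariants of sign $\e$.

Suppose that $F_nz^n$ is the dominant term on a circle $v_p(z)=r>\M(k)$. The ghost theorem gives the Gauss norm of $F_n$, and it shows that $F_n$ has exactly $d_++d_--2n$ zeros with $|T|=1$. The forced zeros at $T=\pm1$ already account for all of them. So the Taylor coefficient in question is as large as the Gauss norm of $F_n$, and Theorem \ref{thm:slopes} follows.

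This argument is Lemma \ref{lem:key}. It replaces the construction in \cite[\S4]{An} of a finite flat module over a large disc by Kiehl's theorem, as well as the linear systems, binomial determinants and tables of coefficient estimates in \cite[\S\S5--7]{An}.

Two of its ingredients come from earlier work. The radius $\M(k)$, and the idea of recovering Taylor coefficients at $w_k$ from Gauss norms on circles around $w_k$, are An's; he relates the latter to \cite{Ber} and to a heuristic of Buzzard and Pollack. Reading the $\calL$-invariants of a fixed sign from higher derivatives of the characteristic series is the basis of the algorithm of Anni--B\"ockle--Gr\"af--Troya \cite{ABGT}. What we add is the zero count.

\subsection*{Notations and normalizations}
We normalize $v_p(p)=1$ and write $\log_p$ for the real logarithm to base $p$. The ring $\calO$ is the ring of integers of a large finite extension of $\QQ_p(\sqrt p)$, with uniformizer $\varpi$ and residue field $\FF$. We write $\omega_1$ for the mod $p$ cyclotomic character, and $\unr(\bar\alpha)$ for the unramified character sending geometric Frobenius to $\bar\alpha\in\FF^\times$. The symbol $\{a+b\}$ denotes the residue of $a+b$ modulo $p-1$ in $[0,p-2]$. The weight $k$ has coordinate $w_k=\exp(p(k-2))-1$, so that $v_p(w_k-w_{k'})=1+v_p(k-k')$. The \emph{slopes} of a power series are those of its Newton polygon.

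For a nonzero $H=\sum H_nT^n$ in the Tate algebra $\CC_p\langle T\rangle$, put
\[
\nu(H):=\min_nv_p(H_n),\qquad Z(H):=\text{the number of zeros of $H$ with $|T|=1$},
\]
counting multiplicities. Recall that $\nu$ is additive on products, and that $Z(H)$ is the difference between the last and the first index at which the minimum is attained.

\section{Recollection of the ghost theorem and the Greenberg--Stevens formula}\label{sec:recall}

\subsection{The ghost series}
We index weights by half of their Iwahori dimension. Put
\[
(\tau_1,\tau_2):=\begin{cases}(b+1,\ a+b+3)&\text{if }a+b<p-1,\\ (\{a+b\}+2,\ b+2)&\text{if }a+b\geq p-1.\end{cases}
\]
Then $1\leq\tau_1<\tau_2\leq p+1$, the difference $\tau_2-\tau_1$ is $a+2$ or $p-1-a$, and $\tau_1+\tau_2=b+\{a+b\}+4>4$. For $h\in\ZZ$ define
\[
k(h):=\tau_1+\tau_2-2+(p-1)(h-1),\qquad
u(h):=\Bigl\lfloor\frac{h-\tau_1}{p+1}\Bigr\rfloor+\Bigl\lfloor\frac{h-\tau_2}{p+1}\Bigr\rfloor+2.
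\]
Each of our weights $k$ is $k(h)$ for some $h\geq0$. We have
\begin{equation}\label{eq:u}
u(0)=0,\qquad u(h+1)-u(h)\in\{0,1\},\qquad u(h+p+1)=u(h)+2.
\end{equation}
The \emph{ghost series} is $G(w,t)=\sum_{n\geq0}g_n(w)t^n$, where
\[
g_n(w):=\prod_{h\geq1}(w-w_{k(h)})^{m_n(h)},\qquad m_n(h):=\max\bigl\{0,\min\{n-u(h),\,2h-u(h)-n\}\bigr\}.
\]
The product may be taken over all $h\in\ZZ$, since $2h-u(h)\leq0$ for $h\leq0$.

This is the series of \cite{LTXZ1,LTXZ2}. In the notation of the dimension formulas of \cite[\S4]{LTXZ1}, one has $h=k_\bullet+1-\delta$, $\tau_i=t_i+1-\delta$, $d^{\mathrm{Iw}}_{k(h)}=2h$ and $d^{\mathrm{ur}}_{k(h)}=u(h)$.

Let $C_{\bar r}(w,t)\in\calO[\![w,t]\!]$ be the characteristic series of $U_p$. It is analytic for $v_p(w)>0$ and all $t$, and $C_{\bar r}(w_k,t)$ is the determinant of $1-tU_p$ on the space $S_k^\dagger(\Gamma_0(Np))_{\bar r}$ of overconvergent forms.

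\begin{theorem}[{Ghost theorem, \cite[Theorem 1.3]{LTXZ2}}]\label{thm:ghost}
For every $w_*\in\CC_p$ with $v_p(w_*)>0$, the positive slopes of $C_{\bar r}(w_*,t)$ are those of $G(w_*,t)$, with all multiplicities multiplied by $m(\bar r)$.
\end{theorem}

For either series, the multiplicity of the slope $0$ is the degree of the reduction modulo $(\varpi,w)$, so it does not depend on $w_*$.

\subsection{Coleman families}
We use three standard facts.
\begin{enumerate}
\item The part of $S_k^\dagger(\Gamma_0(Np))$ of slope less than $k-1$ is classical \cite{Col1}.
\item A newform of level $N'p$ and weight $k$ lies in a Coleman family. This is a $q$-expansion with coefficients analytic on a closed disc around $w_k$, whose values at the large integer weights $k'\equiv k\pmod{p-1}$ in the disc are eigenforms of level $N'p$ with the same residual representation (\cite[Corollary B5.7.1]{Col2}, \cite[Proposition 2.6]{Ber}). Substituting $q^e$ for $q$ gives a family through each $f\in\calB_k$. We write $a_f(w)$ for its $U_p$-eigenvalue.
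\item The Greenberg--Stevens formula holds: $\calL_f$ is $-2$ times the logarithmic derivative of $k'\mapsto a_f(w_{k'})$ at $k'=k$ (\cite{GS,Colmez}; see also \cite[Lemma 4.1]{Ber}).
\end{enumerate}
Write
\begin{equation}\label{eq:lambda}
a_f(w_k+z)=\e_fp^{(k-2)/2}(1+\lambda_fz+\cdots).
\end{equation}
Then (3) reads $\calL_f=-2p(1+w_k)\lambda_f$, so
\begin{equation}\label{eq:GS}
-v_p(\lambda_f)=1-v_p(\calL_f).
\end{equation}

\begin{lemma}\label{lem:factor}
Over a small closed disc around $w_k$, the polynomial $\prod_{f\in\calB_k}(1-a_f(w)t)$ divides $C_{\bar r}(w,t)$.
\end{lemma}
\begin{proof}
Shrink the disc until the $a_f$ are units and the families are linearly independent at every point, as they are at $w_k$. At infinitely many integer weights in the disc they give independent $U_p$-eigenvectors. The remainder of $C_{\bar r}$ on division by the polynomial vanishes at all these weights, so it is zero.
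\end{proof}

\section{The $k$-derivative slopes}\label{sec:ghost}

This section concerns only the ghost series. We compute the $k$-derivative slopes, relate them to Gauss norms near $w_k$, and prove their integrality. Fix $k=k(h)>2$ and put
\[
\kappa:=\frac{k-2}{2},\qquad D:=h-u(h)=\frac{k}{p+1}+O(1).
\]
Thus $g_{h+l}$ vanishes at $w_k$ to order $\max\{0,D-|l|\}$.

\begin{definition}[\cite{LTXZ1,An}]\label{def:Delta}
Let $\hat g_n$ be $g_n$ with its factors $w-w_k$ removed, and put
\[
\Delta'_l:=v_p(\hat g_{h+l}(w_k))-\kappa l\qquad(|l|\leq D).
\]
The \emph{$k$-derivative slope} $s_i$, for $1\leq i\leq D$, is the slope over $[i-1,i]$ of the lower convex hull of the points $(l,\Delta'_l)$, $0\leq l\leq D$. Let $\M(k)$ be the largest value of $v_p(w'-w_k)$ as $w'\neq w_k$ runs over the zeros of $g_1,\dots,g_{h+D}$, or $1$ if there is no such zero.
\end{definition}

If $w_{k(h+x)}$ is such a zero, then $h+x\geq1$ and $u(h+x)<2h=u((p+1)h)$. So $0<|x|<ph\leq p(k_\bullet+1)\leq p^{\lfloor\log_pk_\bullet\rfloor+2}$, which gives
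\begin{equation}\label{eq:M}
1\leq\M(k)\leq\lfloor\log_pk_\bullet\rfloor+2.
\end{equation}

\subsection{A product formula}
For $l\in\ZZ$, let $\alpha_l$ be the largest integer $x$ with $u(h+x)\leq h+l$. Then
\begin{equation}\label{eq:alpha1}
\alpha_{l+2}=\alpha_l+p+1,\qquad\text{and}\qquad\alpha_l\geq0\iff l\geq-D.
\end{equation}
We have $\alpha_{-h}=\tau_1-1-h$ and $\alpha_{1-h}=\tau_2-1-h$. Hence $\theta_l:=\alpha_l-\alpha_{l-1}$ alternates between $a+2$ and $p-1-a$, both of which lie in $[4,p-3]$. The same two values give $\alpha_l+\alpha_{l'}=2\kappa+\frac{p+1}{2}(l+l'+1)$ whenever $l+l'$ is odd. Taking $l'=l-1$ and $l'=-1-l$, we obtain
\begin{equation}\label{eq:alpha2}
\alpha_l=\kappa+\frac{(p+1)l+\theta_l}{2},\qquad\alpha_{-1-l}=\kappa-\frac{(p+1)l+\theta_l}{2}.
\end{equation}

\begin{lemma}\label{lem:product}
Put $y_x=w-w_{k(h+x)}$ for $x\in\ZZ$. For every $l\geq-h$,
\begin{equation}\label{eq:product}
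\frac{g_{h+l+1}}{g_{h+l}}=\prod_{l<x\leq\alpha_l}y_x\ \bigg/\prod_{-\alpha_{-1-l}/p\,\leq x\leq l}y_x.
\end{equation}
\end{lemma}
\begin{proof}
From $g_{h+l}$ to $g_{h+l+1}$, the exponent of $y_x$ rises by one if $u(h+x)\leq h+l<h+x$. It falls by one if $h+x\leq h+l<2(h+x)-u(h+x)$, and is otherwise unchanged. By \eqref{eq:u}, $2(h+x)-u(h+x)=2h-u(h-px)$. So the last inequality says $u(h-px)\leq h-1-l$, that is, $-px\leq\alpha_{-1-l}$.
\end{proof}

The next proposition contains ghost duality \cite[Proposition 4.18(4)]{LTXZ1} and a form of the digit-sum formula in the proof of \cite[Lemma 5.2]{LTXZ1}.

\begin{proposition}\label{prop:formula}
For $0\leq l<D$, both $\Delta'_{l+1}-\Delta'_l$ and $\Delta'_{-l-1}-\Delta'_{-l}$ are equal to
\begin{equation}\label{eq:sigma}
\sigma_l:=\frac{(p-3)l+\theta_l}{2}+v_p(\alpha_l!)-v_p(\alpha_{-1-l}!)-2v_p(l!).
\end{equation}
In particular $\Delta'_{-l}=\Delta'_l$ for $|l|\leq D$.
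\end{proposition}
\begin{proof}
For $x\neq0$ we have $v_p(y_x(w_k))=1+v_p(x)$. Put $\Phi(n)=\sum_{x=1}^n(1+v_p(x))=n+v_p(n!)$, and note that $\Phi(\lfloor n/p\rfloor)=v_p(n!)$. Let $P=\alpha_l$ and $Q=\alpha_{-1-l}$. By \eqref{eq:alpha1} and \eqref{eq:alpha2}, we have $Q\geq0$, $P+Q=2\kappa$ and $P-Q=(p+1)l+\theta_l$; in particular $P\geq pl$. Apply \eqref{eq:product} to $l$ and to $-1-l$, omitting $y_0$:
\begin{align*}
\Delta'_{l+1}-\Delta'_l&=\bigl(\Phi(P)-\Phi(l)\bigr)-\bigl(v_p(Q!)+\Phi(l)\bigr)-\kappa,\\
\Delta'_{-l}-\Delta'_{-l-1}&=\bigl(\Phi(l)+\Phi(Q)\bigr)-\bigl(v_p(P!)-\Phi(l)\bigr)-\kappa.
\end{align*}
The right-hand sides are $\pm\bigl(\frac{P-Q}2+v_p(P!)-v_p(Q!)-2\Phi(l)\bigr)=\pm\sigma_l$.
\end{proof}

\begin{example}
The formula also applies to the running example of \cite{An}, where $p=7$, $a=2$, $b=1$ and $k=24$. There $h=4$ and $D=3$, and the pairs $(P,Q)$ are $(13,9)$, $(17,5)$, $(21,1)$. We recover the values $\sigma_0=2$, $\sigma_1=6$, $\sigma_2=9$.
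\end{example}

\begin{corollary}\label{cor:bounds}
For $1\leq i\leq D$,
\[
\frac{(p-1)(i-1)+\min\{a+2,p-1-a\}}{2}\leq s_i\leq\frac{(p-1)i}{2}+3\log_pk.
\]
\end{corollary}
\begin{proof}
With $P$ and $Q$ as above, $v_p((pl)!)=l+v_p(l!)$ and $\theta_l<p$ give
\[
\sigma_l=\frac{(p-1)l+\theta_l}{2}+v_p\left(\frac{P!}{Q!\,(pl)!\,l!\,\theta_l!}\right).
\]
The last fraction is a multinomial coefficient, and $P<k$. By Legendre's formula its valuation lies in $[0,3\log_pk]$. If $[i-1,i]$ lies under the edge of the hull over $[x,y]$, then $\sigma_{y-1}\leq s_i\leq\sigma_x$. Since $x\leq i-1\leq y-1$, the bounds follow.
\end{proof}

\subsection{Gauss norms near $w_k$}
We need only two invariants of the Newton polygon of $G(w_*,t)$. Part (2) below is what we retain of the description of the newslopes in \cite[\S3]{An}.

\begin{proposition}\label{prop:gauss}
\begin{enumerate}
\item The series $G(w_k,t)$ has the slope $\kappa$ with multiplicity $2D$, and has no slope in $(\kappa,\kappa+2)$.
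\item Suppose that $r=v_p(w_*-w_k)$ is finite, greater than $\M(k)$, and not in $\ZZ\cup\{s_1,\dots,s_D\}$. Then $H(T)=G(w_*,p^{-\kappa}T)$ satisfies
\[
\nu(H)=\Delta'_0-h\kappa+\sum_{i=1}^D\min\{r,s_i\},\qquad Z(H)=2\,\#\{i:s_i<r\}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Let $w_*$ be as in (2), or let $w_*=w_k$ and $r=\infty$. For $x\neq0$ we have $v_p(y_x(w_*))=\min\{r,1+v_p(x)\}\geq1$. Put $\gamma_l=v_p(g_{h+l}(w_*))-(h+l)\kappa$. We first show that $\gamma_l$ can be minimal only for $|l|\leq D$.

If $l\geq D$, then $\alpha_{-1-l}<0$, so the denominator of \eqref{eq:product} involves only $x\in(0,l]$. Its valuation is at most that of the factors with $x\in(l,2l]$ in the numerator, because $(l,2l]$ contains at least as many multiples of each power of $p$ as $(0,l]$ does. By \eqref{eq:alpha2},
\[
\gamma_{l+1}-\gamma_l\geq\alpha_l-2l-\kappa\geq\theta_l/2\geq2.
\]
If $-h\leq l<-D$, then $\alpha_l<0$, so the numerator involves only $x\in(-h,0)$. Its valuation is at most $\Phi(h-1)\leq2(h-1)<\kappa$, and so $\gamma_{l+1}<\gamma_l$.

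For $w_*=w_k$ we have $\gamma_{-D}=\gamma_D$ by Proposition \ref{prop:formula}, and $\gamma_l=\infty$ for $|l|<D$. This proves (1). In case (2), the definition of $\M(k)$ gives
\[
\gamma_l=\Delta'_{|l|}-h\kappa+(D-|l|)r\qquad(|l|\leq D).
\]
This is minimal exactly when $|l|=\#\{i:s_i<r\}$, and the minimum is as stated.
\end{proof}

\subsection{Integrality}
The following result is due to Liu--Truong--Xiao--Zhao \cite[Proposition 5.26]{LTXZ1}, and is needed only for Theorem \ref{thm:int}. We prove it by splitting \eqref{eq:sigma} according to Legendre's formula.

\begin{proposition}\label{prop:int}
Every $s_i$ lies in $\ZZ\cup(\kappa+\ZZ)$.
\end{proposition}
\begin{proof}
Define functions $\phi_q$ on $\ZZ$, for $q=1,p,p^2,\dots$, by $\phi_q(0)=0$ and
\[
\phi_q(l+1)-\phi_q(l)=\begin{cases}\frac12\bigl((p-3)l+\theta_l\bigr)&\text{if }q=1,\\[2pt]
\lfloor\alpha_l/q\rfloor-\lfloor\alpha_{-1-l}/q\rfloor-2\lfloor l/q\rfloor&\text{if }q>1.\end{cases}
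\]
By \eqref{eq:sigma}, $\Delta'_l=\Delta'_0+\sum_q\phi_q(l)$ for $0\leq l\leq D$, and the sum is finite. The second difference of $\phi_1$ at $l$ is $\theta_l-2>0$. For $q>1$ the second difference of $\phi_q$ at $l$ is $j_q(l)-2\cdot\mathbf 1_{q\mid l}$, where $j_q(l)$ is the number of multiples of $q$ in $J_l:=(\alpha_{l-1},\alpha_l]$ plus the number in $J_{-l}$. Call $l$ a \emph{$q$-break} if $j_q(l)>0$. A $pq$-break is a $q$-break, and $D$ is a $q$-break for every $q>1$ because $0\in J_{-D}$.

\smallskip
(a) \emph{If $q\mid c$, there is an integer $\lambda$ such that $\phi_q(l)-\lambda l$ is symmetric about $c$.} Indeed, since $\alpha_{c+i}=\alpha_{-c+i}+(p+1)c$, the increments of $\phi_q$ at $l=c+i$ and $l=c-1-i$ add up to $2(p-1)c/q+2$ if $q>1$, and to $(p-3)c+2$ if $q=1$. This sum is even and independent of $i$.

\smallskip
(b) \emph{If $q>1$, then $\phi_q$ has a convex minorant that agrees with it at all $q$-breaks.} For $c\in q\ZZ$, let $\rho_c$ be the distance from $c$ to the nearest $q$-break. By (a), both $c\pm\rho_c$ are $q$-breaks. We have $\rho_c<q/2$, since any $q$ consecutive intervals $J_l$ cover a multiple of $q$. If $\rho_c=0$, then $j_q(c)\geq2$, since $J_c=J_{-c}+(p+1)c$. It follows that
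\[
\phi_q(l)-\sum_{c\in q\ZZ}\max\{0,\rho_c-|l-c|\}
\]
has nonnegative second differences. This is the required minorant.

\smallskip
Now consider an edge of the hull, lying over $[x,y]\subseteq[0,D]$. If $y=x+1$, its slope is $\Delta'_{x+1}-\Delta'_x\in\kappa+\ZZ$. Otherwise, choose an integer $c\in(x,y)$ with $q:=p^{v_p(c)}$ maximal. Every $\phi_{q'}$ with $q'>q$ is convex on $[x,y]$, and $\phi_1$ is strictly convex. But $\Delta'$ is nowhere below its chord over $[x,y]$. Therefore $q>1$. Moreover, $(x,y)$ contains no $q$-break: by (b), at such a point every $\phi_{q'}$ would be on or below its own chord, and $\phi_1$ strictly below.

Hence $[x,y]\subseteq I:=[c-\rho_c,c+\rho_c]$, with $\rho_c$ as in (b) for this $q$. We have $I\subseteq[0,D]$, because $\rho_c<q/2<c$ and $D$ is a $q$-break. The interior of $I$ contains no $q$-break and no multiple of $pq$, so each $\phi_{q'}$ with $q'>q$ is affine on $I$, with integer slope. Applying (a) to the other $\phi_{q'}$, we find $\lambda\in\ZZ$ such that $\Delta'_l-\lambda l$ is symmetric about $c$ on $I$. Its lower hull over $I$ has an edge over $[x,y]$, which contains $c$ in its interior. By symmetry that edge is horizontal, so the original edge has slope $\lambda$.
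\end{proof}

\section{A zero-counting lemma}\label{sec:key}

This section contains the main step. It involves neither modular forms nor the ghost series.

\begin{lemma}\label{lem:key}
Let $M\in\RR$, and let $S$ be a multiset of $d$ real numbers. Let $F(z,T)=\sum_{j\geq0}F_j(T)z^j$, where $F_j\in\CC_p\langle T\rangle$ and $\nu(F_j)+jr\to\infty$ for every $r>M$. Assume the following.
\begin{enumerate}
\item[(A)] There are a constant $c$ and a closed discrete set $\Sigma\subset\RR$ such that, whenever $z\neq0$ and $r=v_p(z)\in(M,\infty)\setminus\Sigma$,
\[
\nu(F(z,-))=c+\sum_{s\in S}\min\{r,s\},\qquad Z(F(z,-))=2\,\#\{s\in S:s<r\}.
\]
\item[(B)] For each $\e=\pm1$, the homogeneous part of lowest degree of $F$, as a series in $z$ and $Y=1-\e T$, is
\[
\beta_\e\prod_{i=1}^{d_\e}(Y-\lambda_{\e,i}z),\qquad\beta_\e\neq0,
\]
and $d_++d_-=2d$.
\end{enumerate}
Then, for each $\e$, every number greater than $M$ has the same multiplicity in $\{-v_p(\lambda_{\e,i}):1\leq i\leq d_\e\}$ as in $S$.
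\end{lemma}

\begin{proof}
For $r>M$ put $\mu(r)=\min_j(\nu(F_j)+jr)$. Call $r$ \emph{general} if it is rational, lies outside $\Sigma\cup S$, and this minimum is attained at a single index $n$. The general $r$ are dense in $(M,\infty)$. If $v_p(z)=r$ is general, then $F(z,-)$ has the same $\nu$ and $Z$ as its dominant term $F_nz^n$. By (A) and continuity, $\mu(r)=c+\sum_{s\in S}\min\{r,s\}$ for all $r>M$. Differentiating at a general $r$, and using (A) again, we get
\begin{equation}\label{eq:count}
n=\#\{s\in S:s>r\},\qquad Z(F_n)=2d-2n=(d_+-n)+(d_--n).
\end{equation}

By (B), $F_n$ vanishes at $T=\e$ to order at least $d_\e-n$. By \eqref{eq:count}, both orders are exactly $d_\e-n$, so that $n\leq d_\e$, and $F_n$ has no other zero on the unit circle. Thus
\[
F_n=(1-T)^{d_+-n}(1+T)^{d_--n}H,\qquad Z(H)=0,\quad\nu(H)=\nu(F_n).
\]
As $Z(H)=0$, one coefficient of $H$ dominates all the others, so $v_p(H(\pm1))=\nu(H)$.

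Fix $\e$, and let $e_j$ be the $j$-th elementary symmetric function of the $\lambda_{\e,i}$. By (B), $(-1)^j\beta_\e e_j$ is the coefficient of $Y^{d_\e-j}$ in $F_j$. Since $T=\e(1-Y)$ has integral coefficients,
\[
v_p(\beta_\e e_j)\geq\nu(F_j)\qquad(0\leq j\leq d_\e).
\]
For $j=n$ this coefficient is $2^{d_{-\e}-n}H(\e)$, so equality holds. Therefore
\[
v_p(\beta_\e)+\sum_{i=1}^{d_\e}\min\{0,\,r+v_p(\lambda_{\e,i})\}=\min_j\bigl(v_p(\beta_\e e_j)+jr\bigr)=\mu(r),
\]
where the first equality is the additivity of $\nu$ on the product in (B). This holds for general $r$, hence for all $r>M$. Differentiating gives
\[
\#\{i:-v_p(\lambda_{\e,i})>r\}=\#\{s\in S:s>r\}
\]
for all but finitely many $r>M$, which is the assertion.
\end{proof}

\section{Slopes of $\calL$-invariants}

We now apply Lemma \ref{lem:key} to the characteristic series of $U_p$. Keep the notation of \S\ref{sec:ghost}.

\begin{proof}[Proof of Theorem \ref{thm:slopes}]
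Take
\[
F(z,T)=C_{\bar r}(w_k+z,p^{-\kappa}T),\qquad M=\M(k),\qquad S=S(k),\qquad d=m(\bar r)D.
\]

We first check (A). Let $E(t)$ be an entire series with constant term $1$ and slopes $\eta_1,\eta_2,\dots$. Then $\nu(E(p^{-\kappa}T))=\sum_i\min\{0,\eta_i-\kappa\}$, and $Z(E(p^{-\kappa}T))$ is the multiplicity of the slope $\kappa$. So (A) follows from Theorem \ref{thm:ghost} and Proposition \ref{prop:gauss}(2). Since $\kappa>0$, the slope zero parts affect only the constant $c$.

Next we check (B). By Theorem \ref{thm:ghost} and Proposition \ref{prop:gauss}(1), the series $C_{\bar r}(w_k,t)$ has the slope $\kappa$ with multiplicity $2d$ and does not have the slope $\kappa+1$. The part of slope $\kappa$ is classical, since $\kappa<k-1$. It contains no $p$-old form, because the $p$-old slopes come in pairs with sum $k-1=\kappa+(\kappa+1)$. Hence it is the $p$-new subspace, and $\#\calB_k=2d$. It follows that the cofactor in Lemma \ref{lem:factor} does not vanish at $(w_k,\pm p^{-\kappa})$. Finally, with $Y=1-\e T$, formula \eqref{eq:lambda} gives
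\[
1-a_f(w_k+z)p^{-\kappa}T=\begin{cases}Y-\lambda_fz+(\text{terms of degree}\geq2)&\text{if }\e_f=\e,\\ 2+(\text{terms of degree}\geq1)&\text{if }\e_f=-\e.\end{cases}
\]
So (B) holds, the $\lambda_{\e,i}$ being the $\lambda_f$ for $f\in\calB_k^\e$.

Lemma \ref{lem:key} and \eqref{eq:GS} now give the first assertion. Let $i_0=\#\{i:s_i\leq\M(k)\}$. Since $\#\calB_k=2m(\bar r)D$, exactly $2m(\bar r)i_0$ forms remain. If $i_0>0$, then Corollary \ref{cor:bounds} and \eqref{eq:M} give
\[
(p-1)(i_0-1)+\min\{a+2,p-1-a\}\leq2s_{i_0}\leq2\lfloor\log_pk_\bullet\rfloor+4,
\]
that is, $2i_0\leq C(k,a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
By Theorem \ref{thm:slopes}, after adding and deleting $O(\log_pk)$ elements, $Y_k^\e$ consists of $m(\bar r)$ copies of the numbers $\frac{2(p+1)}{(p-1)k}(s_i-1)$ for $1\leq i\leq D$. By Corollary \ref{cor:bounds} and $D=\frac{k}{p+1}+O(1)$,
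\[
\frac{2(p+1)}{(p-1)k}(s_i-1)=\frac iD+O\Bigl(\frac{\log_pk}{k}\Bigr)
\]
uniformly in $i$. The points $i/D$ become equidistributed on $[0,1]$, which proves the convergence for each sign and for their union. The measure attached to $\bigcup_{k\leq K}Y_k^\e$ is a weighted average of these measures, in which the weight of any fixed $k$ tends to zero. So it has the same limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
By Theorem \ref{thm:slopes}, with at most $m(\bar r)C(k,a)$ exceptions, $v_p(\calL_f)=1-s_i$ for some $i$. Now apply Proposition \ref{prop:int}.
\end{proof}

\begin{thebibliography}{LTXZ2}

\bibitem[An]{An} J.~An, \emph{Slope distributions of $\calL$-invariants for modular forms}, arXiv:2411.03278.

\bibitem[ABGT]{ABGT} S.~Anni, G.~B\"ockle, P.~M.~Gr\"af and A.~Troya, \emph{Computing $\calL$-invariants via the Greenberg--Stevens formula}, arXiv:1807.10082.

\bibitem[Be]{Ber} J.~Bergdall, \emph{Upper bounds for constant slope $p$-adic families of modular forms}, Selecta Math. (N.S.) \textbf{25} (2019).

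\bibitem[BP1]{BP1} J.~Bergdall and R.~Pollack, \emph{Slopes of modular forms and the ghost conjecture}, Int. Math. Res. Not. (2019); arXiv:1611.03804.

\bibitem[BP2]{BP2} J.~Bergdall and R.~Pollack, \emph{Slopes of modular forms and the ghost conjecture, II}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem[BP3]{BP} J.~Bergdall and R.~Pollack, \emph{New phenomena arising from $\calL$-invariants of modular forms}, arXiv:2407.17411.

\bibitem[Co1]{Col1} R.~Coleman, \emph{Classical and overconvergent modular forms}, Invent. Math. \textbf{124} (1996), 215--241.

\bibitem[Co2]{Col2} R.~Coleman, \emph{$p$-adic Banach spaces and families of modular forms}, Invent. Math. \textbf{127} (1997), 417--479.

\bibitem[Cz]{Colmez} P.~Colmez, \emph{Invariants $\calL$ et d\'eriv\'ees de valeurs propres de Frobenius}, Ast\'erisque \textbf{331} (2010), 13--28.

\bibitem[CG]{CG} A.~Conti and P.~M.~Gr\"af, \emph{$\calL$-invariants and deep congruences between newforms}, arXiv:2602.15211.

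\bibitem[Go]{Gou} F.~Gouv\^ea, \emph{Where the slopes are}, J. Ramanujan Math. Soc. \textbf{16} (2001), 75--99.

\bibitem[GS]{GS} R.~Greenberg and G.~Stevens, \emph{$p$-adic $L$-functions and $p$-adic periods of modular forms}, Invent. Math. \textbf{111} (1993), 407--447.

\bibitem[LTXZ1]{LTXZ1} R.~Liu, N.~X.~Truong, L.~Xiao and B.~Zhao, \emph{A local analogue of the ghost conjecture of Bergdall--Pollack}, arXiv:2206.15372.

\bibitem[LTXZ2]{LTXZ2} R.~Liu, N.~X.~Truong, L.~Xiao and B.~Zhao, \emph{Slopes of modular forms and geometry of eigencurves}, arXiv:2302.07697.

\end{thebibliography}
\end{document}
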